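\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\om}{\omega}
\newcommand{\sse}{\subseteq}
\newcommand{\re}{{\restriction}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\Qsp}{\mathbb{Q}_{\mathrm{sp}}}
\newcommand{\conc}{{}^{\frown}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\newtheorem*{thmMT}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Two Tukey types of weak p-points]{A Global Classification Theorem for Ultrafilters and a Model with Two Tukey Types of Weak P-points}
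\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Isbell asked how many Tukey types of ultrafilters on $\om$ there are. We prove that it is consistent that there is a Ramsey ultrafilter $\cU$ such that every ultrafilter on $\om$ is either Tukey top, or isomorphic to $\cU$, or isomorphic to a Fubini product $\cW\cdot\cU$. In this model the weak p-points, a class which is nonempty in ZFC, have exactly two Tukey types, and the lower type contains only one of them up to isomorphism. The model is obtained by an $\om^\om$-bounding iteration which adds splitting reals and rebuilds the Ramsey ultrafilter at every stage.
\end{abstract}

\maketitle

\section{Overview}\label{sec.overview}

Ramsey-classification theorems describe the Tukey order below a given ultrafilter. Todorcevic \cite{RT} found all ultrafilters below a Ramsey ultrafilter, and Dobrinen and Todorcevic \cite{DT2} found all those below Laflamme's weakly Ramsey ultrafilter. Both answers are in terms of Fubini products. The problem behind this work, Problem 2 of Isbell \cite{Is}, is global: how many Tukey types of ultrafilters on $\om$ are there? Under CH there are $2^{\mathfrak c}$. At the other extreme, Cancino-Manr\'{\i}quez and Zapletal \cite{CZ} built models in which every ultrafilter has the top type. Such models contain no Ramsey ultrafilter.

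Here we obtain a model in which a Ramsey ultrafilter exists, and a classification by Fubini products applies to every ultrafilter which is not top.

\begin{thmMT}
Assume CH. There is a proper, $\om^\om$-bounding, $\aleph_2$-c.c.\ forcing extension in which $\mathfrak c=\aleph_2$ and there is a Ramsey ultrafilter $\cU$ such that every nonprincipal ultrafilter on $\om$ is Tukey top, or isomorphic to $\cU$, or isomorphic to $\cW\cdot\cU$ for some ultrafilter $\cW$.
\end{thmMT}

In this model the weak p-points have exactly two Tukey types (Corollary \ref{cor.two}). Moreover, $\cU$ is the only p-point up to isomorphism. Thus the theorem strengthens Shelah's theorem that there may be a unique p-point, and gives the conclusion of Cancino-Manr\'{\i}quez and Zapletal for every ultrafilter that is not a sum of copies of $\cU$. It falls short of showing that the class of \emph{all} ultrafilters can have exactly two Tukey types. The ultrafilters whose types remain undetermined have the form $\cW_n\cdot\cU^n$ for every $n$; see Remark \ref{rem.open}.

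The proof has three parts. First we define two forcings. One is used against ultrafilters which are not rapid. The other is used against rapid ultrafilters, and it adds splitting reals, so no ultrafilter of the ground model survives. Second, we modify countable support iteration so that the Ramsey ultrafilter is extended through all stages, including limits. Third, we show that the intersection of any infinite family of generic reals can be made small on a set belonging to a given ultrafilter. The infinite family need not lie in the ground model, and this is the main difficulty, as is also noted in \cite{CGV} for Silver reals. We overcome it by an averaging lemma. For a rapid ultrafilter, the only obstruction left is a countable family of images of the Ramsey ultrafilter, and this is the source of the Fubini products.

\section{Introduction and Background}\label{sec.intro}

All ultrafilters are nonprincipal and live on countable sets. We write $\cV\le_T\cU$ if some map from $\cU$ to $\cV$ takes bases of $\cU$ to bases of $\cV$. Rudin--Keisler reducibility implies Tukey reducibility. An ultrafilter is \emph{top} if, ordered by $\supseteq$, it is Tukey equivalent to $([\mathfrak c]^{<\om},\sse)$.

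\begin{fact}[see \cite{Is,DT1}]\label{fact.top}
An ultrafilter $\cV$ is not top if and only if for every family $(X_\alpha:\alpha<\mathfrak c)$ in $\cV$ there is an infinite $A\sse\mathfrak c$ with $\bigcap_{\alpha\in A}X_\alpha\in\cV$. No p-point is top.
\end{fact}

\begin{defn}
Let $\cU$ be an ultrafilter on $\om$.
\begin{enumerate}
\item $\cU$ is \emph{Ramsey} if it contains a homogeneous set for each $2$-coloring of $[\om]^2$.
\item $\cU$ is a \emph{p-point} if each countable subset of $\cU$ has a pseudo-intersection in $\cU$. It is a \emph{q-point} if each finite-to-one function is injective on a set in $\cU$.
\item $\cU$ is \emph{rapid} if for each $f\in\om^\om$ some $X\in\cU$ has $|X\cap f(n)|\le n$ for all $n$.
\item $\cU$ is a \emph{weak p-point} if it is not in the closure of any countable subset of $\om^*\setminus\{\cU\}$.
\end{enumerate}
The \emph{Fubini product} $\cW\cdot\cU$ consists of the sets $X\sse\om\times\om$ whose $i$-th column is in $\cU$ for $\cW$-many $i$. A \emph{copy} of $\cU$ is an ultrafilter on $\om$ isomorphic to $\cU$.
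\end{defn}

The closest earlier results are the following. None of the three is used in our proof.

\begin{thm}[Todorcevic \cite{RT}]
Every ultrafilter Tukey reducible to a Ramsey ultrafilter $\cU$ is isomorphic to a countable iterated Fubini product of $\cU$.
\end{thm}

\begin{thm}[Shelah {\cite[XVIII.4]{Sh}}]
It is consistent that there is exactly one p-point up to isomorphism.
\end{thm}

\begin{thm}[Cancino-Manr\'{\i}quez and Zapletal \cite{CZ}]
It is consistent that every ultrafilter on $\om$ is top.
\end{thm}

Weak p-points which are neither p-points nor top can exist, by Blass, Dobrinen and Raghavan \cite{BDR}. Unlike p-points, weak p-points always exist.

\begin{thm}[Kunen \cite{Ku}]\label{thm.Kunen}
There is a weak p-point which is not a p-point.
\end{thm}

We use the following standard properties of Ramsey ultrafilters; for (3), see \cite{Gr}. An ultrafilter is Ramsey if and only if it is a p-point and a q-point.

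\begin{fact}\label{fact.Ramsey}
Let $\cU$ be Ramsey.
\begin{enumerate}
\item For each $d:\om\to\om$, the image $d(\cU)$ is principal or is a copy of $\cU$.
\item If $c:\om\to\om$ tends to infinity, there is $B\in\cU$ such that $m<c(m')$ for all $m<m'$ in $B$.
\item If $B_t\in\cU$ for each finite increasing sequence $t$, there are $m_0<m_1<\cdots$ with $m_j\in B_{(m_0,\dots,m_{j-1})}$ for all $j$ and $\{m_j:j<\om\}\in\cU$.
\end{enumerate}
\end{fact}

\begin{thm}[Mycielski \cite{My}]\label{thm.Myc}
Give $4^\om$ the uniform product measure. Given countably many null subsets of finite powers of $4^\om$, there is a nonempty perfect $\Pi\sse4^\om$ such that no tuple of distinct elements of $\Pi$ belongs to any of them.
\end{thm}

Several ideas below have earlier sources. The forcing $\Qsp$ is a relative of the splitting tree forcings of \cite{Sp,LMS,Sch}. The device of extending different parts of a tree in turn, so that no coordinate becomes frozen, is taken from there. The forcing $\bQ_I$ is a tree forcing with norms in the sense of Ros{\l}anowski and Shelah \cite{RS}. Using different generic reals on different intervals, with the intervals selected by a ground model ultrafilter, is the method of Chodounsk\'y and Guzm\'an \cite{CG}. Lemma \ref{lem.random} combines Russo's formula \cite{Ru} and the Efron--Stein inequality \cite{ES} in a way familiar from the study of thresholds.

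Section \ref{sec.forcings} treats the two forcings, and Section \ref{sec.iteration} the iteration. Section \ref{sec.thin} proves the theorem on intersections of generic reals. The Main Theorem is deduced in Section \ref{sec.main}.

\section{The forcings $\Qsp$ and $\bQ_I$}\label{sec.forcings}

In this section $\cU$ is a Ramsey ultrafilter, and ``for most $m$'' means ``for all $m$ in some member of $\cU$''. For a finite partial function $\pi$ from $\om$ to $2$, let $[\pi]=\{y\in2^\om:\pi\sse y\}$. A \emph{node} of a closed set $T\sse2^\om$ is a string $s\in2^{<\om}$ with $T\cap[s]\neq\emptyset$.

Both forcings consist of pairs $q=(T,Z)$. The \emph{body} $T$ is a nonempty closed subset of $2^\om$, and the \emph{promise} $Z=(Z_m:m<\om)$ is a sequence of clopen subsets of $2^\om$. The order is
\[
(T',Z')\le(T,Z)\iff T'\sse T\text{ and }T'\cap Z'_m\sse Z_m\text{ for most }m.
\]
The generic real $x$ will lie in $T$, and $\{m:x\in Z_m\}$ will belong to the extension of $\cU$. For a clopen set $C$ meeting $T$, let $q|C=(T\cap C,Z)$. If finitely many pairs $(T^i,Z^i)$ have pairwise disjoint bodies, their \emph{disjoint union} is $(\bigcup_iT^i,Z)$, where $Z_m$ is a clopen set agreeing with $Z^i_m$ on $T^i$ for each $i$.

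For finite $A\sse\om$, let $\chi_A(y)=(-1)^{\sum_{k\in A}y(k)}$.

\begin{defn}
A closed set $C\sse2^\om$ is \emph{$(n,\eps)$-spread off} $S\sse\om$ if there is a Borel probability measure $\mu$ on $C$ with $|\int\chi_A\,d\mu|\le\eps$ for every nonempty $A\sse\om\setminus S$ of size at most $n$.
\end{defn}

\begin{fact}\label{fact.spread}
Let $C$ be $(n,\eps)$-spread off $S$, and let $\pi$ be defined on $t\le n$ points outside $S$.
\begin{enumerate}
\item If $\eps\le2^{-n}$, then $C\cap[\pi]\ne\emptyset$.
\item If $\eps\le2^{-t-1}$, then $C\cap[\pi]$ is $(n-t,2^{t+1}\eps)$-spread off $S\cup\operatorname{dom}\pi$.
\end{enumerate}
Moreover, a decreasing intersection of closed sets which are $(n,\eps)$-spread off $S$ is $(n,\eps)$-spread off $S$.
\end{fact}

\begin{proof}
The indicator of $[\pi]$ is $2^{-t}\sum_{A\sse\operatorname{dom}\pi}\pm\chi_A$. So $\mu[\pi]\ge2^{-t}(1-(2^t-1)\eps)$, and $|\int_{[\pi]}\chi_A\,d\mu|\le\eps$ for the sets $A$ relevant to (2). For the last statement, take a weak limit of the measures.
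\end{proof}

A \emph{position} is an element of $\om^\om/\cU$. The constant positions are identified with natural numbers and are called \emph{standard}. A \emph{pattern} is a finite partial function from positions to $2$; in particular, strings are patterns. After choosing representatives, a finite set $S$ of positions and a pattern $\pi$ have values $S(m)\sse\om$ and $\pi_m$ at most $m$.

A sequence $(C_m)$ of closed sets is \emph{spread} if for all $n$ and $\eps>0$ there is a finite set $S$ of positions such that $C_m$ is $(n,\eps)$-spread off $S(m)$ for most $m$. The \emph{cell} of $q=(T,Z)$ given by $\pi$ is the sequence
\[
q[\pi]=(T\cap Z_m\cap[\pi_m]:m<\om).
\]
It is \emph{nonempty} if most of its terms are. We say that $\pi$ is \emph{dense above} a node $s$ of $T$ if for every node $s'\supseteq s$ of $T$, $\pi\cup s'$ is a pattern and $q[\pi\cup s']$ is nonempty.

\begin{defn}\label{defn.Qsp}
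A pair $q=(T,Z)$ belongs to $\Qsp=\Qsp(\cU)$ if:
\begin{enumerate}
\item[(a)] for each node $s$ of $T$ and all $n$ and $\eps>0$, $T\cap[s]$ is $(n,\eps)$-spread off some finite set;
\item[(b)] $q[s]$ is nonempty for each node $s$ of $T$;
\item[(c)] every nonempty cell of $q$ is spread;
\item[(d)] if $q[\pi]$ is nonempty, then $\pi$ is dense above some node of $T$.
\end{enumerate}
\end{defn}

By (a), the body has no isolated points. If $\pi$ is dense above $s$, then
\[
q_{\pi,s}=\big(T\cap[s],\,(Z_m\cap[\pi_m])_{m}\big)
\]
is a condition below $q$, because its cells are cells of $q$.

A \emph{scale} is a partition $I=(I_J:J<\om)$ of $\om$ into consecutive finite intervals. A node of \emph{level} $J$ is a node with domain $\bigcup_{J'<J}I_{J'}$. Its \emph{density} in $T$ is the fraction of its $2^{|I_J|}$ extensions to level $J+1$ which are nodes of $T$.

\begin{defn}
A pair $(T,Z)$ belongs to $\bQ_I$ if every $Z_m$ equals $2^\om$ and, for each $n\ge1$ and all large $J$, every node of $T$ of level $J$ has density at least $2^{-J/n}$.
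\end{defn}

Both forcings contain the \emph{trivial} condition, in which $T$ and all $Z_m$ are $2^\om$. Both are closed under the operations $q|C$ and under disjoint unions. The finite amounts of information to be kept in a fusion will be called tests.

\begin{defn}\label{defn.tests}
For $\Qsp$ there are two kinds of \emph{tests}.
\begin{enumerate}
\item A \emph{body test} is a tuple $(C,n,\eps,S)$ with $C$ clopen and $S\sse\om$ finite. A condition $(T,Z)$ \emph{passes} it if $T\cap C$ is $(n,\eps')$-spread off $S$ for some $\eps'<\eps$.
\item A \emph{promise test} is a tuple $(s,n,\eps,S)$ with $s$ a string and $S$ a finite set of positions with chosen representatives. A condition $(T,Z)$ passes it if there is $\eps'<\eps$ such that $T\cap Z_m\cap[s]$ is $(n,\eps')$-spread off $S(m)$ for most $m$.
\end{enumerate}
Let $q=(T,Z)$ pass a finite set $\tau$ of tests. Put
\[
\tau(q,m)=\{(Z_m\cap[s],n,\eps,S(m)):(s,n,\eps,S)\text{ is a promise test in }\tau\}.
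\]
Then $q$ passes $\tau(q,m)$ for most $m$.

A finite set $S$ of positions is \emph{determined} in $q$ if for some $\ell$, each node $s$ of length $\ell$ has a pattern $\pi$ with domain $S$ such that $T\cap Z_m\cap[s]\sse[\pi_m]$ for most $m$. The pair $(q,\tau)$ is \emph{$j$-ready} if for each node $s$ of length $j$, $\tau$ contains a body test $([s],j,2^{-j},S)$ and a promise test $(s,j,2^{-j},S')$ with $S'$ determined in $q$.

For $\bQ_I$, a test is a triple $(\ell,t,n)$ with $n\ge 1$. A condition passes it if $t$ is its set of nodes of level $\ell$, and its nodes of each level $J\ge\ell$ have density at least $2^{-J/n}$. Here $\tau(q,m)=\emptyset$, and $(q,\tau)$ is $j$-ready if $q$ passes $\tau$ and $\tau$ contains a test with $n\ge j$.
\end{defn}

If $(q,\tau)$ is $j$-ready and $q'\le q$ passes $\tau$, then $(q',\tau)$ is $j$-ready. Call $q$ \emph{$\eta$-robust for} $\tau$ if there is a probability measure $\mu$ on its body such that, for every clopen $C$ with $\mu(C)\ge1-\eta$, some extension of $q$ with body inside $C$ passes $\tau$.

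\begin{thm}\label{thm.Q}
Let $\bQ$ be $\Qsp$ or $\bQ_I$, and let $q\in\bQ$ pass a finite set $\tau$ of tests.
\begin{enumerate}
\item[\bf Q.1] If $D$ is open and dense below $q$, then some disjoint union of members of $D$ below $q$ passes $\tau$.
\item[\bf Q.2] For each $j$ there are $q'\le q$ and a finite $\tau'\supseteq\tau$ such that $(q',\tau')$ is $j$-ready.
\item[\bf Q.3] Let $q_j=(T^j,Z^j)$ be a decreasing sequence, and $\tau_j$ an increasing sequence of finite sets of tests. Suppose $q_j$ passes $\tau_j$, and $(q_j,\tau_j)$ is $j$-ready for $j\ge j_0$. Let $m_0<m_1<\cdots$ and $N\sse\om\setminus j_0$ satisfy $\{m_j:j\in N\}\in\cU$. Suppose that for $j\in N$,
\[
\tau_j(q_j,m_j)\sse\tau_{j+1},\qquad T^j\cap Z^j_{m_j}\sse Z^i_{m_j}\quad(i\le j).
\]
Put $T=\bigcap_jT^j$ and $Z_{m_j}=Z^j_{m_j}$, with $Z_m=2^\om$ for other $m$. Then $(T,Z)$ is a condition below all $q_j$, and $T\cap Z_{m_j}\neq\emptyset$ for $j\in N$.
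\item[\bf Q.4] There are $\eta>0$ and a finite $\tau^+\supseteq\tau$ passed by $q$ with the following property. If $q'\le q$ passes $\tau^+$, then $q'$ is $\eta$-robust for $\tau$. If moreover $q''\le q'$ passes $\tau^+\cup\tau^+(q',m)$, then $q''$ is $\eta$-robust for $\tau\cup\tau(q',m)$.
\item[\bf Q.5] For any clopen sets $A_m$ there is $(T',Z')\le q$ such that $T'\cap Z'_m$ is contained in $A_m$ for most $m$, or is disjoint from $A_m$ for most $m$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof for $\Qsp$]
We shall use twice that conditioning a probability measure on a set of measure at least $1-\zeta$ changes the integral of $\chi_A$ by at most $2\zeta$.

\textbf{Q.1.} Let $q=(T,Z)$. For each test $k\in\tau$, with parameters $n_k$ and $\eps_k$, fix $\eps'_k<\eps_k$ and measures witnessing that $q$ passes $k$. For a body test this is one measure $\mu^k$. For a promise test it is a sequence $(\mu^k_m)$, and we put $\mu^k[\pi]=\lim_{m\to\cU}\mu^k_m[\pi_m]$. On standard patterns this defines a probability measure on $T$. Choose $n\ge\max n_k$, $\delta>0$ and $r$ with $\eps_k'+3\delta+n/r<\eps_k$ for all $k$.

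We choose members of $D$ in $r$ rounds. Before round $i$ we have a finite set $S^i$ of positions and a clopen set $W^i$ containing all bodies chosen so far, with $\mu^k(W^i)<\delta$ for all $k$. We require that $W^i$, and the sets $C$ and $[s]$ named in the tests, depend only on coordinates in $S^i\cap\om$. Begin with $W^0=\emptyset$.

In round $i$, consider for each promise test $k$ the patterns with domain $S^i$, and for each body test $k$ the patterns with domain $S^i\cap\om$. Call such a pair $(k,\pi)$ \emph{relevant} if $\mu^k[\pi]>0$ and $[\pi\re\om]\cap W^i=\emptyset$. For each $k$, the relevant patterns have total weight at least $1-\delta$. By (b) and (d), each relevant $\pi$ is dense above some node $s_{k,\pi}$. Since $T$ is perfect, we can lengthen these nodes so that their cylinders are pairwise disjoint, are disjoint from $W^i$, and can be added to $W^i$ without any $\mu^k$ reaching $\delta$. This gives $W^{i+1}$.

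Choose $d_{k,\pi}\in D$ below $q_{\pi,s_{k,\pi}}$. If $k$ is a body test, use (a) to choose a measure $\rho_{k,\pi}$ showing that the body of $d_{k,\pi}$ is $(n,\delta)$-spread off a finite set. If $k$ is a promise test, use (c) to choose such a sequence of measures for the cell $d_{k,\pi}[\emptyset]$. Let $S^{i+1}\supseteq S^i$ contain all these exceptional sets and the coordinates on which $W^{i+1}$ depends.

Let $q'$ be the disjoint union of all the conditions chosen. Fix $k$. Let $\nu^i$ be the average of the measures $\rho_{k,\pi}$ of round $i$, with weights proportional to $\mu^k[\pi]$, and let $\nu=\frac1r\sum_{i<r}\nu^i$. We check that $\nu$ shows that $q'$ passes $k$. For a promise test, what follows is read at $m$, for most $m$. For a body test, replace $S^i$ by $S^i\cap\om$.

The measure $\nu$ lives on the set named in the test, since $\mu^k[\pi]>0$ for relevant $\pi$. Let $A$ be nonempty, of size at most $n_k$, and disjoint from the exceptional set of the test. It meets $S^{i+1}\setminus S^i$ for at most $n$ values of $i$. Consider any other $i$. If $A\not\sse S^i$, then $|\int\chi_A\,d\nu^i|\le\delta$, because each $\rho_{k,\pi}$ fixes the coordinates in $S^i$ and is spread off $S^{i+1}$. If $A\sse S^i$, then $\int\chi_A\,d\nu^i$ is within $3\delta$ of the integral of $\chi_A$ against the original witness. Hence $|\int\chi_A\,d\nu|\le\eps_k'+3\delta+n/r$, as required.

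\textbf{Q.2.} By (a)--(c), $q$ passes tests of the required form for all nodes of length $j$. Add them to $\tau$, and let $S$ be the union of the sets $S'$. The conditions lying below some $q_{\pi,s}$ with $\operatorname{dom}\pi=S$ are dense below $q$. Apply Q.1. Finitely many disjoint closed sets are separated at some length $\ell$, so $S$ is determined in the resulting union.

\textbf{Q.3.} The order relations are immediate. By Fact \ref{fact.spread}, $T$ satisfies each body test in $\bigcup_j\tau_j$ with $\eps$ in place of $\eps'$. Apply this to the tests in $\tau_j(q_j,m_j)$ for $j\in N$. It follows that $T\cap Z_{m_j}\ne\emptyset$, and that $(T,Z)$ satisfies each promise test in $\bigcup_j\tau_j$ with $\eps$ in place of $\eps'$. Readiness now gives (a) and (b).

Suppose the cell of $\pi$ is nonempty. Let $\pi^1$ be the restriction of $\pi$ to those positions which are standard or belong to one of the sets $S'$ witnessing readiness, and let $\pi^2=\pi\setminus\pi^1$. The domain of $\pi^1$ is determined in $(T,Z)$. So there is a node $s$ with $T\cap Z_m\cap[s]\sse[\pi^1_m]$ for most $m$. Let $s'\supseteq s$ be a node of large length $j$. For most $m$, the set $T\cap Z_m\cap[s']$ is $(j,2^{-j})$-spread off $S'(m)$, for a set $S'$ disjoint from $\operatorname{dom}\pi^2$. By Fact \ref{fact.spread}(2), its intersection with $[\pi_m]$ is $(j-|\pi^2|,2^{|\pi^2|+1-j})$-spread off $(S'\cup\operatorname{dom}\pi^2)(m)$. This proves (c) and (d).

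\textbf{Q.4.} Choose $\theta>0$ so that $q$ still passes all tests in $\tau$ when each $\eps$ is lowered by $\theta$. Let $\tau^+$ consist of the old and the lowered tests. Let $M=2|\tau|+1$, and choose $\eta<\theta/(4M)$. In either situation of Q.4, at most $M$ tests have to be kept, and each is passed with margin $\theta$. Let $\mu$ be the average of the associated measures $\mu^k$ on the body, as in Q.1. If $C$ is clopen and $\mu(C)\ge1-\eta$, then each witness gives $C$ measure at least $1-2M\eta$ (for most $m$, in the case of a promise test). Conditioning the witnesses on $C$ shows that the restriction to $C$ passes the tests.

\textbf{Q.5.} First we show that if a spread sequence $(C_m)$ is split into two by clopen sets, then one half is spread. Fix $n$ and $\eps$, and let $r\ge8/\eps^2$. Let $\mu_m$ show that $C_m$ is $(2n,1/r)$-spread off $S(m)$. One half has measure at least $1/2$ for most $m$. Let $\nu_m$ be $\mu_m$ conditioned on it. If $A_1,\dots,A_r$ were pairwise disjoint nonempty sets of size at most $n$, outside $S(m)$, with $|\int\chi_{A_i}d\nu_m|>\eps$, then for suitable signs
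\[
r\eps<2\int\Big|\sum_i\pm\chi_{A_i}\Big|\,d\mu_m\le2\sqrt{2r},
\]
which is false. So this half is $(n,\eps)$-spread off $S(m)$ together with at most $nr$ further points. One half works for arbitrarily large $n$ and small $\eps$, and it is spread.

Now let $Z^0_m=Z_m\cap A_m$ and $Z^1_m=Z_m\setminus A_m$. If the $Z^0$-half of every nonempty cell of $q$ is spread, then $(T,Z^0)$ has the same nonempty cells as $q$ and is a condition. Otherwise some nonempty cell $q[\pi]$ has a $Z^0$-half which is not spread. Then the $Z^1$-half of each of its nonempty subcells is spread. Take $s$ above which $\pi$ is dense, and intersect the promise of $q_{\pi,s}$ with $Z^1$.
\end{proof}

\begin{proof}[Proof for $\bQ_I$]
We identify conditions with their bodies. Above a node of $T$, let $\mu$ be the measure obtained by choosing successors in $T$ uniformly, level by level. We use the following \emph{pruning}. Suppose $X$ is measurable, $s$ has level $\ell$, and $\mu(X\mid s)\ge\theta$. Starting from $s$, retain a successor $s'$ of level $J$ if $\mu(X\mid s')\ge\theta/(J-\ell+1)$. By averaging, each retained node of level $J$ keeps a fraction at least
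\[
\frac{\theta}{J-\ell+1}-\frac{\theta}{J-\ell+2}\ge\frac{\theta}{(J+2)^2}
\]
of its successors.

Q.2 is clear. Q.3 holds because the nodes of each level stabilize along a decreasing sequence. For Q.1 and Q.4, choose $n$ and then $\ell$ larger than the corresponding parameters in $\tau$, so that for $J\ge\ell$ all densities in $T$ are at least $2^{-J/2n}$ and $2^{J/2n}\ge2(J+2)^2$. Let $t$ be the set of nodes of $T$ of level $\ell$. Any condition passing $(\ell,t,n)$ passes $\tau$.

\textbf{Q.1.} Call a node $s$ of level $J_0\ge\ell$ \emph{good} if some disjoint union of members of $D$ inside $T\cap[s]$ has densities at least $2^{-J/n}$ at all levels $J\ge J_0$. A node is good if at least half of its successors are. If $s$ is not good, the branches through $s$ which meet no good node from level $J_0$ on therefore form a condition. Take $d\in D$ below it. Every sufficiently high node $s'$ of $d$ is good, as witnessed by $d\cap[s']$. This is a contradiction. So all nodes in $t$ are good.

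\textbf{Q.4.} Let $\tau^+=\tau\cup\{(\ell,t,2n)\}$ and $\eta=1/(2|t|)$. On a condition passing $\tau^+$, give the nodes in $t$ equal weight and continue by $\mu$. A clopen set of measure at least $1-\eta$ has conditional measure at least $1/2$ above each node in $t$. Pruning with $\theta=1/2$ gives a condition inside it which passes $(\ell,t,n)$.

\textbf{Q.5.} Let $g$ be the weak limit in $L^2(\mu)$, along $\cU$, of the indicators of the $A_m$. Passing to complements if necessary, assume that $X=\{g\ge1/2\}$ has positive measure. Choose a node of some level $\ell_0\ge1$ above which $X$ has conditional measure at least $\ell_0^{-2}$.

Suppose we have retained finitely many nodes of level $\ell_j$, above each of which $X$ has conditional measure at least $\ell_j^{-2}$. For most $m$, the set $X\cap A_m$ has conditional measure at least $\theta=\ell_j^{-2}/3$ above each of them. Choose such an $m=m_j$. Prune for $X\cap A_{m_j}$ up to a level $\ell_{j+1}$ at which membership in $A_{m_j}$ is decided and $\theta/(\ell_{j+1}+1)\ge\ell_{j+1}^{-2}$. In the resulting closed set, densities at level $J\ge\ell_0$ have dropped by a factor of at most $3(J+2)^4$. So it is a condition, and it lies inside every $A_{m_j}$. By Fact \ref{fact.Ramsey}(3) we can arrange that $\{m_j:j<\om\}\in\cU$.
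\end{proof}

\section{Iterations along a Ramsey ultrafilter}\label{sec.iteration}

Fix a Ramsey ultrafilter $\cU_0$ and an ordinal $\lambda$. Assign to each $\alpha<\lambda$ a \emph{type}, which is either the symbol $\mathrm{sp}$ or a scale. We define by recursion forcings $\bP_\beta$ and $\bP_\beta$-names $\cU_\beta$ for $\beta\le\lambda$. Theorem \ref{thm.iteration} will show that $\cU_\beta$ is forced to be a Ramsey ultrafilter, and we assume this for all $\alpha<\beta$. Let $\bQ_\alpha$ name $\Qsp(\cU_\alpha)$ or $\bQ_I$, according to the type of $\alpha$.

\begin{defn}\label{defn.P}
A condition $p\in\bP_\beta$ consists of a set $B^p\in\cU_0$ and, for each $\alpha<\beta$, a pair $p(\alpha)=(T^p_\alpha,(Z^p_{\alpha,m})_m)$ of $\bP_\alpha$-names for a closed set and for clopen sets. Let $x_\gamma$ name the generic real at $\gamma$, that is, the common point of the bodies $T^r_\gamma$ for $r$ in the generic filter. Put
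\[
H^p_\alpha=\{m\in B^p:x_\gamma\in Z^p_{\gamma,m}\text{ for all }\gamma<\alpha\},\qquad H^p=H^p_\beta .
\]
We require:
\begin{enumerate}
\item $p\re\alpha$ is in $\bP_\alpha$ and forces $p(\alpha)\in\bQ_\alpha$;
\item $p(\alpha)$ is the trivial name for all but countably many $\alpha$, and for each $m$, $Z^p_{\alpha,m}$ is the canonical name for $2^\om$ for all but finitely many $\alpha$;
\item $p\re\alpha$ forces that $T^p_\alpha\cap Z^p_{\alpha,m}\neq\emptyset$ for all $m\in H^p_\alpha$.
\end{enumerate}
We put $q\le p$ if $q\re\alpha\Vdash T^q_\alpha\sse T^p_\alpha$ for all $\alpha$, and all but finitely many $m\in B^q$ belong to $B^p$ and satisfy
\begin{equation}\label{eq.order}
q\re\alpha\Vdash\ m\in H^q_\alpha\Rightarrow T^q_\alpha\cap Z^q_{\alpha,m}\sse Z^p_{\alpha,m}\qquad\text{for all }\alpha<\beta.
\end{equation}
The remaining $m\in B^q$ are the \emph{exceptions} to $q\le p$. Finally, $\cU_\beta$ names the family of sets which almost contain $H^p$ for some $p$ in the generic filter $G_\beta$.
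\end{defn}

If $q\le p$, then by induction on $\alpha$, $q$ forces $H^q_\alpha\sse H^p_\alpha$ apart from the exceptions. So the order is transitive. We shall delete finitely many elements from $B^q$ without comment whenever convenient. We regard $\bP_\alpha$ as a subset of $\bP_\beta$ by appending trivial names. Clearly $\cU_\alpha\sse\cU_\beta$.

\begin{lem}\label{lem.basic}
Let $p,q\in\bP_\beta$, $\alpha<\beta$, and $r\le p\re\alpha$.
\begin{enumerate}
\item $r\conc p\re[\alpha,\beta)$ is a condition below $p$. So $\bP_\alpha$ is a complete suborder of $\bP_\beta$.
\item If $r\Vdash\dot A\in\cU_\alpha$, then some $e\le r$ forces $H^e\sse\dot A$.
\item If $r$ forces $(\dot T,\dot Z)\le p(\alpha)$ in $\bQ_\alpha$, and $e\le r$ forces
\[
H^e\sse\{m:\emptyset\ne\dot T\cap\dot Z_m\sse Z^p_{\alpha,m}\},
\]
then $e\conc(\dot T,\dot Z)\conc p\re(\alpha,\beta)$ is a condition below $p$. Such $e$ are dense below $r$.
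\item If $r\Vdash m\in H^p_\alpha$, then a common extension of $r$ and $p$ forces $m\in H^p$.
\item $q\le p$ if and only if, for some $n$, $q$ forces that $x_\gamma\in T^p_\gamma$ for all $\gamma$ and that $H^q\setminus n\sse H^p$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (1)--(3) follow from the definitions; in (3), the displayed set is forced to be in $\cU_\alpha$. By (3), if $r$ forces that a clopen set meets $T^p_\alpha$, then we can force $x_\alpha$ into that set without changing $p$ above $\alpha$. Do this successively at the finitely many $\gamma\ge\alpha$ with $Z^p_{\gamma,m}$ nontrivial, using Definition \ref{defn.P}(3). This proves (4).

One direction of (5) was noted above. If an inclusion between bodies fails, we can force $x_\gamma\notin T^p_\gamma$ below $q$. If \eqref{eq.order} fails at $m$ and $\gamma$, we can force $m\in H^q_\gamma$ and $x_\gamma\in Z^q_{\gamma,m}\setminus Z^p_{\gamma,m}$, and then $m\in H^q\setminus H^p$ by (4). Part (4) also handles $m\in B^q\setminus B^p$.
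\end{proof}

By (4), every $H^p$ with $p\in G_\beta$ is infinite, so $\cU_\beta$ is a proper filter. By (3), $\bP_{\alpha+1}$ is equivalent to $\bP_\alpha*\bQ_\alpha$. Also, if $D$ is dense below $p$, then $p\re\alpha$ forces that the set
\[
D(\alpha)=\{d(\alpha):d\in D,\ d\re\alpha\in G_\alpha\}
\]
is dense below $p(\alpha)$.

A \emph{system of tests} on a finite set $F\sse\beta$ is a family $\tau=(\tau_\alpha:\alpha\in F)$, where $\tau_\alpha$ is a $\bP_\alpha$-name for a finite set of tests. We put $\tau_\alpha=\emptyset$ for $\alpha\notin F$. A condition $p$ \emph{passes} $\tau$ if each $p\re\alpha$ forces that $p(\alpha)$ passes $\tau_\alpha$.

We call $q$ a \emph{mixture} of $d_1,\dots,d_l$ if there are $n$ and a name $\dot k$, given by a continuous function of finitely many generic reals, such that $q$ forces
\[
x_\gamma\in T^{d_{\dot k}}_\gamma\text{ for all }\gamma,\qquad H^q\setminus n\sse H^{d_{\dot k}}.
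\]
By Lemma \ref{lem.basic}(5), every extension of $q$ forcing $\dot k=k$ lies below $d_k$. So $\{d_1,\dots,d_l\}$ is predense below $q$, and $q\le p$ whenever all $d_k\le p$.

\begin{lem}\label{lem.pure}
Let $\tau$ be a system of tests on $F$, and let $D\sse\bP_\beta$ be open.
\begin{enumerate}
\item If $p$ passes $\tau$ and $D$ is dense below $p$, then some mixture of members of $D$ below $p$ passes $\tau$.
\item Let $\alpha<\beta$ and $F\sse\alpha+1$. Suppose $r\in\bP_\alpha$ passes $\tau\re\alpha$ and forces that $D(\alpha)$ is predense below some member of $\bQ_\alpha$ passing $\tau_\alpha$. Then some mixture $q$ of members of $D$ passes $\tau$ and satisfies $q\re\alpha\le r$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is trivial for $F=\emptyset$. For other $F$ it follows from (2) with $\alpha=\max F$, after discarding the members of $D$ which are not below $p$. By induction on $|F|$, it therefore suffices to derive (2) from (1) for $F\cap\alpha$ in $\bP_\alpha$.

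By Q.1, $r$ forces that some $(\dot T,\dot Z)\in\bQ_\alpha$ passing $\tau_\alpha$ is a disjoint union of conditions $q_i\le d_i(\alpha)$, with $d_i\in D$ and $d_i\re\alpha\in G_\alpha$. Densely many $e\le r$ have the following properties. They decide the finite list $(d_i)$ and a clopen partition $(C_i)$ of $2^\om$ with the body of $q_i$ inside $C_i$. They lie below all $d_i\re\alpha$. For some $n$, they force that each $m\in H^e\setminus n$ satisfies
\[
\dot T\cap\dot Z_m\ne\emptyset\quad\text{and}\quad\dot T\cap C_i\cap\dot Z_m\sse Z^{d_i}_{\alpha,m}\text{ for all }i.
\]
By (1), some mixture $r'\le r$ of such conditions $e_k$ passes $\tau\re\alpha$.

Let $\dot d$ name the member $d_i$ of the list decided by $e_{\dot k}$ for which $x_\alpha\in C_i$. Put $q\re\alpha=r'$, $q(\alpha)=(\dot T,\dot Z)$, and $q(\gamma)=\dot d(\gamma)$ for $\gamma>\alpha$. Then $q\re(\alpha+1)$ is a condition, and it is a mixture of the restrictions of the possible values of $\dot d$. If this holds for $q\re\gamma$, then the extensions of $q\re\gamma$ deciding $\dot d$ force requirements (1) and (3) of Definition \ref{defn.P} at $\gamma$. Requirement (2) holds because $\dot d$ has finitely many possible values. By induction on $\gamma$, $q$ is as desired.
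\end{proof}

\begin{cor}\label{cor.attach}
Suppose $p$ passes $\tau$, and $p\re\alpha$ forces that $\dot q\le p(\alpha)$ passes $\tau_\alpha$ and that $\dot A\in\cU_\alpha$. Then some $q\le p$ passes $\tau$, has $q(\alpha)=\dot q$, agrees with $p$ above $\alpha$, and forces $H^q_\alpha\sse\dot A$.
\end{cor}

\begin{proof}
Apply Lemma \ref{lem.pure}(1) in $\bP_\alpha$ to the dense set given by Lemma \ref{lem.basic}(2) and (3).
\end{proof}

\begin{defn}
A \emph{$j$-stage} is a triple $(p,F,\tau)$, where $p$ passes the system $\tau$ on $F$, and for each $\alpha\in F$, $p\re\alpha$ forces that $(p(\alpha),\tau_\alpha)$ is $j$-ready and that
\begin{equation}\label{eq.adm}
p(\alpha)\text{ passes }\tau_\alpha(p(\alpha),m)\text{ for every }m\in H^p_\alpha.
\end{equation}
For $m\in B^p$, let $\tau[m]$ be the system whose entry at $\alpha$ is $\tau_\alpha\cup\tau_\alpha(p(\alpha),m)$ if $m\in H^p_\alpha$, and is $\tau_\alpha$ otherwise. By \eqref{eq.adm}, $p$ passes $\tau[m]$. A condition $q\le p$ \emph{secures} $m$ if it passes $\tau[m]$ and, for each $\gamma\notin F$,
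\begin{equation}\label{eq.secure}
q\re\gamma\Vdash\ m\in H^p_\gamma\Rightarrow T^q_\gamma\sse Z^p_{\gamma,m}.
\end{equation}
\end{defn}

As in Lemma \ref{lem.basic}(5), \eqref{eq.secure} holds if $q$ forces that $m\in H^p_\gamma$ implies $x_\gamma\in Z^p_{\gamma,m}$.

\begin{lem}\label{lem.stage}
\begin{enumerate}
\item If $p$ passes a system $\tau$ on $F$, then for each $j$ there is a $j$-stage $(p',F,\tau')$ such that $p'\le p$, $\tau'\supseteq\tau$, and $p'$ agrees with $p$ above $F$.
\item If $(p,F,\tau)$ is a $j$-stage and $m\in B^p$, then some $q\le p$ secures $m$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), go through $F$ in decreasing order. At $\alpha$, choose $\dot q$ and $\tau'_\alpha$ by Q.2. Apply Corollary \ref{cor.attach}, with $\dot A$ the set of $m$ for which $\dot q$ passes $\tau'_\alpha(\dot q,m)$. For (2), go in increasing order through the finitely many $\gamma\notin F$ with $Z^p_{\gamma,m}$ nontrivial. Apply Corollary \ref{cor.attach}, keeping $\tau[m]$, to the name which is $p(\gamma)|Z^p_{\gamma,m}$ if $m\in H^p_\gamma$ and is $p(\gamma)$ otherwise.
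\end{proof}

\begin{lem}[Fusion]\label{lem.fusion}
Let $(p_j,F_j,\tau_j)$ be $j$-stages for $j<\om$, and let $m_0<m_1<\cdots$ with $\{m_j:j<\om\}\in\cU_0$. Suppose that:
\begin{enumerate}
\item $m_j\in B^{p_j}$, and $p_{j+1}\le p_j$ secures $m_j$;
\item $m_j$ is not an exception to $p_j\le p_i$ for any $i<j$;
\item $F_j\sse F_{j+1}$ and $\tau_j[m_j]\sse\tau_{j+1}$, and $\bigcup_jF_j$ contains the supports of all $p_j$.
\end{enumerate}
Then some $q$ below all $p_j$ forces $H^q=\{m_j:m_j\in H^{p_j}\}$.
\end{lem}

\begin{proof}
Put $B^q=\{m_j:j<\om\}$, $T^q_\alpha=\bigcap_jT^{p_j}_\alpha$ and $Z^q_{\alpha,m_j}=Z^{p_j}_{\alpha,m_j}$, and let the other $Z^q_{\alpha,m}$ be trivial. Requirement (2) of Definition \ref{defn.P} holds. We show by induction that $q\re\alpha$ is a condition below each $p_i\re\alpha$, with exceptions only among $m_0,\dots,m_{i-1}$. Limit steps are immediate, as are steps at coordinates outside $\bigcup_jF_j$.

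For $\alpha\in\bigcup_jF_j$, work in an extension by $\bP_\alpha$ below $q\re\alpha$. Let $N=\{j:\alpha\in F_j,\ m_j\in H^q_\alpha\}$. Since $H^q_\alpha\in\cU_\alpha$, the hypotheses of Q.3 hold for the conditions $p_j(\alpha)$. So $q(\alpha)\in\bQ_\alpha$. Requirement (3) at $m_j$ follows from Q.3 if $\alpha\in F_j$, and from \eqref{eq.secure} otherwise. Finally, \eqref{eq.order} follows from hypothesis (2).
\end{proof}

Fusions exist. By Lemma \ref{lem.stage}, a $j$-stage can be continued with any sufficiently large $m\in B^{p_j}$. Fix a continuation for each finite sequence of choices, enlarging the sets $F_j$ by the usual bookkeeping, and apply Fact \ref{fact.Ramsey}(3). After securing $m_j$, we are free to take any extension passing $\tau_j[m_j]$.

\begin{thm}\label{thm.iteration}
$\bP_\beta$ is proper and $\om^\om$-bounding. Below a dense set of conditions, each bit of a given name for a real is a continuous function of finitely many $x_\gamma$. Moreover, $\bP_\beta$ forces that $\cU_\beta$ is a Ramsey ultrafilter.
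\end{thm}

\begin{proof}
Given dense open sets $D_j$, use Lemma \ref{lem.pure}(1) at step $j$ of a fusion to pass to a mixture of members of $D_j$. A finite subset of each $D_j$ is then predense below the limit. This gives bounding and the continuous reading of names. Each step can be carried out inside a given countable elementary submodel, which gives properness. Given names $\dot A_j$ for members of $\cU_\beta$, let $D_j$ consist of the conditions $d$ forcing $H^d\sse^*\dot A_j$. The limit $q$ forces $H^q\sse^*\dot A_j$ for all $j$. So countable subsets of $\cU_\beta$ have pseudo-intersections in $\cU_\beta$. By bounding, $\cU_0$ still contains a partial selector for each partition of $\om$ into finite sets. It remains to show that $\cU_\beta$ decides each set $\dot A\sse\om$.

Suppose $\beta=\alpha+1$, and work in $V[G_\alpha]$. The forcing $\bQ_\alpha$ is equivalent to the iteration of length one along $\cU_\alpha$. By the previous paragraph, densely many conditions have clopen sets $A_m$ and force that $m\in\dot A$ if and only if $x_\alpha\in A_m$. Now apply Q.5.

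Suppose $\beta$ is a limit, and let $p$ be given. For $r\le p$ and $\gamma<\beta$, let $K(r,\gamma)$ be the $\bP_\gamma$-name for
\[
\{m:\text{some }s\le r\text{ with }s\re\gamma\in G_\gamma\text{ forces }m\in H^r\cap\dot A\}.
\]
If some $r\re\gamma$ does not force $K(r,\gamma)\in\cU_\gamma$, take $e\le r\re\gamma$ forcing $H^e\cap K(r,\gamma)=\emptyset$. Then $q=e\conc r\re[\gamma,\beta)$ forces $H^q\cap\dot A=\emptyset$, and we are done.

Otherwise we run a fusion below $p$ as follows. Suppose the $j$-stage is to be formed from $(r,F,\tau)$. Choose $\gamma<\beta$ above $F$. By Corollary \ref{cor.attach} and Lemma \ref{lem.stage}(1), we can form it so that $p_j$ agrees with $r$ on $[\gamma,\beta)$ and forces $H^{p_j}_\gamma\sse K(r,\gamma)$. Given $m=m_j$, first arrange \eqref{eq.secure} below $\gamma$, as in Lemma \ref{lem.stage}(2). This gives $p'\le p_j$, which passes $\tau_j[m]$ and still agrees with $r$ on $[\gamma,\beta)$. Let $D$ be the set of $d\le p'$ forcing
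\[
m\in H^{p_j}_\gamma\Rightarrow m\in H^{p_j}\cap\dot A .
\]
Then $p'\re\gamma$ forces $D(\gamma)\ne\emptyset$. Indeed, if $e\le p'\re\gamma$ forces $m\notin H^{p_j}_\gamma$, then $e\conc p'\re[\gamma,\beta)\in D$. If $e$ forces $m\in H^{p_j}_\gamma$, then there are $s\le r$ forcing $m\in H^r\cap\dot A$ and $e'\le e,s\re\gamma$, and $e'\conc s\re[\gamma,\beta)\in D$. By Lemma \ref{lem.pure}(2), some mixture of members of $D$ passes $\tau_j[m]$. It secures $m$, and we continue from it. The limit $q$ of this fusion forces $H^q\sse\dot A$.
\end{proof}

\begin{lem}\label{lem.factor}
Let $\alpha<\beta\le\lambda$. In $V[G_\alpha]$, the quotient $\bP_\beta/G_\alpha$ is equivalent to the iteration $\bP'_\beta$ along $\cU_\alpha$ with coordinates $[\alpha,\beta)$ and the same types. The two have the same generic reals and the same ultrafilters.
\end{lem}

\begin{proof}
We use induction on $\beta$, which allows us to translate names at earlier coordinates. Let $\varphi(p)$ have first component $H^p_\alpha$ and coordinates $p\re[\alpha,\beta)$. Then $\varphi$ preserves order and $H^{\varphi(p)}=H^p$. It suffices to show that if $q'\le\varphi(p_1),\varphi(p_2)$, then some $q\le p_1,p_2$ in the quotient has $\varphi(q)\le q'$.

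Consider a condition below $p_1\re\alpha$ and $p_2\re\alpha$ which forces this hypothesis about a name $\dot q'$. By properness and bounding, extend it to find a countable set covering the support of $\dot q'$, and finite sets $F(m)$ covering the coordinates at which the $m$-th promise of $\dot q'$ is nontrivial. Extend further to a condition $e$ forcing that $H^e$ is contained in $B^{\dot q'}$ and avoids the exceptions to $\dot q'\le\varphi(p_1),\varphi(p_2)$. Append the coordinates of $\dot q'$ to $e$, using trivial names outside the covering sets. This gives the required $q$. By genericity, some such $e$ lies in $G_\alpha$.
\end{proof}

\begin{lem}\label{lem.cc}
Assume CH and $\lambda=\om_2$. Then $\bP_{\om_2}$ has the $\aleph_2$-c.c., and $\bP_\beta$ forces CH for $\beta<\om_2$. No new reals appear at stages of uncountable cofinality.
\end{lem}

\begin{proof}
The last two statements follow from the continuous reading of names. Let $\beta<\om_2$. During a fusion in $\bP_\beta$, apply Lemma \ref{lem.pure}(1) in the forcings $\bP_\alpha$, so that each $Z^{p_j}_{\alpha,m}$, and the set of nodes of $T^{p_j}_\alpha$ of each length, eventually becomes a continuous function of finitely many $x_\gamma$ with $\gamma<\alpha$. The limit is then equivalent to a condition coded by a real and a countable sequence of ordinals below $\beta$. So $\bP_\beta$ has a dense subset of size $\aleph_1$.

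Let $p_\xi\in\bP_{\om_2}$ for $\xi<\om_2$. By pressing down on the ordinals of cofinality $\om_1$, a single $r$ lies below $p_\xi\re\xi$ for stationarily many $\xi$. Take two of these, $\xi<\zeta$, with the support of $p_\xi$ inside $\zeta$. By Lemma \ref{lem.basic}(1), $p_\xi$ and $p_\zeta$ are compatible.
\end{proof}

\section{Intersection theorems for the generic reals}\label{sec.thin}

We keep the setting of Section \ref{sec.iteration}. Here ``most'' refers to $\cU_0$. Let $\cV_0$ be an ultrafilter in the ground model. Consider the following property.
\begin{itemize}
\item[$(\dagger)$] For each nonempty perfect $\Pi\sse4^\om$ there are an infinite $\Pi_0\sse\Pi$ and $v<4$ such that $\bigcap_{w\in\Pi_0}w^{-1}(v)\in\cV_0$.
\end{itemize}
By Fact \ref{fact.top}, every ultrafilter which is not top satisfies $(\dagger)$.

\begin{thm}\label{thm.thin}
Let $i<2$. Suppose $p_*\in\bP_\lambda$ forces that $\dot A$ is an infinite set of coordinates, all of one given type. Let $\dot Y$ name $\bigcap_{\alpha\in\dot A}x_\alpha^{-1}(i)$.
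\begin{enumerate}
\item Suppose the type is $\mathrm{sp}$, and $\cV_0$ is rapid and is not in the closure of a countable set of copies of $\cU_0$. Then there are $q\le p_*$ and $E\in\cV_0$ such that $q\Vdash\dot Y\cap E=\emptyset$.
\item Suppose the type is a scale $I$, and $\cV_0$ satisfies $(\dagger)$. Then there are $q\le p_*$ and $E\in\cV_0$ such that $q$ forces $|\dot Y\cap E\cap I_J|\le4^J$ for all $J$.
\end{enumerate}
\end{thm}

We first prove three lemmas. In the first one it is essential that the bound does not depend on $|X|$.

\begin{lem}\label{lem.random}
Let $X$ be finite, and let $\mathcal K\sse\mathcal P(X)$ have size at least $\delta2^{|X|}$, where $\delta>0$. Let $R$ contain each point of $X$ independently with probability $1/4$. Then the expectation of $\min_{u\in\mathcal K}|u\cap R|$ is at most $1/\delta$.
\end{lem}

\begin{proof}
Let $g(R)$ be this minimum, and let $\phi(\rho)$ be its expectation when points are chosen with probability $\rho$. The differences $\Delta_kg=g(R\cup\{k\})-g(R\setminus\{k\})$ take values in $\{0,1\}$. Russo's formula and the Efron--Stein inequality give
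\[
\phi'(\rho)=\sum_k\mathbb E\,\Delta_kg,\qquad\operatorname{Var}g\le\rho(1-\rho)\sum_k\mathbb E\,(\Delta_kg)^2\le\phi'(\rho)/4 .
\]
The event $g=0$ is closed under subsets and contains the complements of the members of $\mathcal K$. So for $\rho\le1/2$ it has probability at least $\delta$, and $\operatorname{Var}g\ge\delta\phi(\rho)^2$. If $\phi(1/4)>0$, then $(-1/\phi)'\ge4\delta$ on $[1/4,1/2]$. Hence $1/\phi(1/4)\ge\delta$.
\end{proof}

\begin{lem}\label{lem.a}
There is a nondecreasing unbounded $a:\om\to\om$ with $a(m)\le m$ such that, for every nondecreasing unbounded $c\le a$, some $B\in\cU_0$ satisfies $\bigcup_{m\in B}[c(m),a(m))\notin\cV_0$.
\end{lem}

\begin{proof}
If the identity does not work, there is a nondecreasing unbounded $a$ with $a(m)\le m$ and $\bigcup_{m\in B}[a(m),m)\in\cV_0$ for all $B\in\cU_0$. Given $c\le a$, take $B$ as in Fact \ref{fact.Ramsey}(2). Then $\bigcup_{m\in B}[c(m),a(m))$ is disjoint from $\bigcup_{m\in B}[a(m),m)$.
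\end{proof}

\begin{lem}[Averaging]\label{lem.average}
Let $p\in\bP_\beta$, let $F$ and $P$ be disjoint finite subsets of $\beta$, let $\tau$ and $\tau^+$ be systems of tests on $F$, and let $0<\eta\le1$. Let $\Omega$ and $\Omega_\alpha$, for $\alpha\in P$, be finite probability spaces. Assume:
\begin{enumerate}
\item $p$ passes $\tau^+$, and for $\alpha\in F$, $p\re\alpha$ forces that every extension of $p(\alpha)$ passing $\tau^+_\alpha$ is $\eta$-robust for $\tau_\alpha$;
\item for $\alpha\in P$, clopen sets $C_{\alpha,w}$, $w\in\Omega_\alpha$, are given, and $p\re\alpha$ forces that $\{w:T^p_\alpha\cap C_{\alpha,w}\neq\emptyset\}$ has probability at least $1-\delta$;
\item $p$ forces that $\dot\Gamma\sse\Omega$ has probability at least $1-\delta_0$.
\end{enumerate}
Choose $w\in\Omega$ and $w_\alpha\in\Omega_\alpha$ independently. Then, with probability at least
\[
1-(\delta_0+|P|\delta)\,\eta^{-|F|},
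\]
some $q\le p$ passes $\tau$ and forces that $w\in\dot\Gamma$ and $x_\alpha\in C_{\alpha,w_\alpha}$ for all $\alpha\in P$.
\end{lem}

\begin{proof}
We use induction on $|F\cup P|$. If this set is empty, extend $p$ to decide $\dot\Gamma$. Otherwise let $\alpha$ be its maximum, and work in an extension by $\bP_\alpha$ below $p\re\alpha$.

Suppose $\alpha\in F$. Let $D_w=\{d\le p:d\Vdash w\in\dot\Gamma\}$. Let $\Gamma'$ be the set of $w$ such that $D_w(\alpha)$ is predense below some condition passing $\tau_\alpha$. By Q.1, some extension of $p(\alpha)$ passing $\tau^+_\alpha$ is a disjoint union of conditions $q_k\le d_k(\alpha)$, where $d_k\le p$, $d_k\re\alpha\in G_\alpha$, and $d_k$ forces $\dot\Gamma$ to be some $\Gamma_k$. Let $\mu$ witness that this union is robust. By Markov's inequality, for all $w$ outside a set of probability at most $\delta_0/\eta$, the bodies of the $q_k$ with $w\in\Gamma_k$ have total $\mu$-measure at least $1-\eta$. All such $w$ lie in $\Gamma'$.

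Suppose $\alpha\in P$. Let $D_{w,w_\alpha}$ be the set of $d\le p$ forcing $w\in\dot\Gamma$ and $x_\alpha\in C_{\alpha,w_\alpha}$. Let $\Gamma'\sse\Omega\times\Omega_\alpha$ be the set of pairs with $D_{w,w_\alpha}(\alpha)\ne\emptyset$. Whenever $T^p_\alpha$ meets $C_{\alpha,w_\alpha}$, some $d\le p$ with $d\re\alpha\in G_\alpha$ forces $x_\alpha\in C_{\alpha,w_\alpha}$ and decides $\dot\Gamma$. So $\Gamma'$ has probability at least $1-\delta_0-\delta$.

In either case, apply the inductive hypothesis to $p\re\alpha$ and a name for $\Gamma'$. With the stated probability, we obtain $r\le p\re\alpha$ which passes $\tau\re\alpha$, takes care of $P\cap\alpha$, and forces the chosen point into $\Gamma'$. Lemma \ref{lem.pure}(2) then gives $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.thin}]
Fix $a$ as in Lemma \ref{lem.a}. We build a countable tree of \emph{plays}. A play of length $j$ is a sequence $t=((m_0,e_0),\dots,(m_{j-1},e_{j-1}))$, where the $m_k$ increase and the $e_k$ are finite subsets of $\om$. To each play of length $j$ we attach a $j$-stage $(p_t,F_t,\tau_t)$ and a finite set $P_t$ of coordinates.

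Suppose the previous move has produced a condition $p$ passing a system $\tau$ on $F$. For the empty play, $p=p_*$ and $F=\emptyset$. Enlarge $F$ for bookkeeping, and extend $p$ in four steps.
\begin{enumerate}
\item[(i)] Since $\dot A$ is infinite, Lemma \ref{lem.pure}(1) gives a finite set $P$ of coordinates of the given type, disjoint from $F$, and an extension passing $\tau$ which forces $\dot A\cap P\ne\emptyset$.
\item[(ii)] Pass to a $j$-stage by Lemma \ref{lem.stage}(1). Then extend $\tau$ to $F\cup P$ by naming tests passed by $p(\alpha)$ for $\alpha\in P$. In case (1), put $r=j+1$, and take a body test $(2^\om,r,2^{-r},S_\alpha)$ and a promise test $(\emptyset,r,2^{-r},S'_\alpha)$. In case (2), take a test $(\ell_\alpha,t_\alpha,1)$. For $\alpha\in F\cup P$, let $\tau^+_\alpha$ and $\eta_\alpha$ be given by Q.4.
\item[(iii)] By Lemma \ref{lem.pure}(1), keeping $\tau^+$, find $0<\eta\le 1$ and $s<\om$ and force that all $\eta_\alpha\ge\eta$, and that all of $|S_\alpha|$, $|S'_\alpha|$, $\ell_\alpha$ are at most $s$.
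\item[(iv)] Go through $F\cup P$ in decreasing order with Corollary \ref{cor.attach}, keeping $\tau^+$, to arrange \eqref{eq.adm} for $\tau^+$.
\end{enumerate}
Let $p_t$ be the resulting condition, and put $F_t=F$, $\tau_t=\tau\re F$ and $P_t=P$.

Consider $m\in B^{p_t}$ which is larger than the earlier $m_k$ and is not an exception to $p_t\le p_{t\re k}$ for any $k<j$. Call $(m,e)$ \emph{legal} at $t$ if some $q\le p_t$ secures $m$ for the stage $(p_t,F_t,\tau_t)$ and forces, for all $\alpha\in P$,
\begin{equation}\label{eq.kill}
\begin{aligned}
&x_\alpha^{-1}(i)\cap e=\emptyset&&\text{in case (1)},\\
&|x_\alpha^{-1}(i)\cap e\cap I_J|\le4^J\text{ for all }J&&\text{in case (2)}.
\end{aligned}
\end{equation}
For each legal pair, fix such a $q$, and define the play $t\conc(m,e)$ starting from $(q,F_t,\tau_t[m])$. This completes the construction of the tree.

\begin{claim}\label{claim.E}
There is $E\in\cV_0$ such that each play $t$ has a set $B_t\in\cU_0$ with the following property. If $m\in B_t$ and $e\sse E\setminus a(m)$ is finite, and in case (1) also $|e|\le|t|+1$, then $(m,e)$ is legal at $t$.
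\end{claim}

\begin{proof}
Fix $t$ and $m$ as above. Proceeding as in Lemma \ref{lem.stage}(2), find $p^m\le p_t$ which passes $\tau^+[m]$ and satisfies \eqref{eq.secure} for all $\gamma\notin F\cup P$. By Q.4, hypothesis (1) of Lemma \ref{lem.average} holds for $p^m$, $\tau[m]$ and $\tau^+[m]$. Note that $\eta$ does not depend on $m$.

\emph{Case (1).} Let $\dot S$ name $\bigcup_{\alpha\in P}(S_\alpha\cup S'_\alpha(m))$, a set of size at most $2s|P|$. Call a set $e$ of size at most $r$ \emph{avoidable} if some extension of $p^m$ passes $\tau[m]$ on $F\cup P$ and forces $e\cap\dot S=\emptyset$.

If $e$ is avoidable, then $(m,e)$ is legal. To see this, let $C$ be the set of reals with constant value $1-i$ on $e$, and go through $P$ in decreasing order. By Fact \ref{fact.spread}(1) and the tests at $\alpha$, the current body at $\alpha$ meets $C$. If $m\in H^{p_t}_\alpha$, it also meets $C\cap Z^{p_t}_{\alpha,m}$. Drop the tests at $\alpha$. Use Corollary \ref{cor.attach} to restrict to the second set if $m\in H^{p_t}_\alpha$, and to $C$ otherwise. The final condition secures $m$ and forces \eqref{eq.kill}.

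Choose $N>2s|P|\eta^{-|F\cup P|}$. Among any $N$ pairwise disjoint sets $e_1,\dots,e_N$ of size at most $r$, one is avoidable. This follows from Lemma \ref{lem.average}, with $F\cup P$ in the role of $F$ and $\emptyset$ in the role of $P$, applied to the uniform measure on $\{1,\dots,N\}$ and $\dot\Gamma=\{k:e_k\cap\dot S=\emptyset\}$. Let $X_t(m)$ be the union of a maximal disjoint family of sets of size at most $r$ which are not avoidable. Then $|X_t(m)|\le rN$, and every set of size at most $r$ disjoint from $X_t(m)$ is avoidable.

The bound $rN$ does not depend on $m$. So finitely many functions $d:\om\to\om$ have values at $m$ covering $X_t(m)$, for all relevant $m$. As $t$ varies we obtain countably many such functions. By Fact \ref{fact.Ramsey}(1) and the hypothesis on $\cV_0$, some $E\in\cV_0$ belongs to none of the nonprincipal images $d(\cU_0)$. If $d(\cU_0)$ is principal, then $d(m)<a(m)$ for most $m$. So for each $t$, the set $X_t(m)$ is disjoint from $E\setminus a(m)$ for most $m$.

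\emph{Case (2).} Define $J(m)$ by $a(m)\in I_{J(m)}$, and assume $J(m)\ge s$. Fix $J'>J(m)$. For $\alpha\in P$, let $\Omega_\alpha$ be the space of random subsets $R$ of $\bigcup_{J(m)\le J<J'}I_J$ of density $1/4$. Let
\[
C_{\alpha,R}=\{y:|y^{-1}(i)\cap R\cap I_J|\le4^J\text{ for }J(m)\le J<J'\}.
\]
The body of $p^m(\alpha)$ has densities at least $2^{-J}$ at these levels. Build a node of it level by level, at level $J$ choosing a successor which takes the value $i$ as seldom as possible on $R\cap I_J$. The node reached at level $J$ is independent of $R\cap I_J$. By Lemma \ref{lem.random} and Markov's inequality, the bound $4^J$ fails with probability at most $2^{-J}$. So hypothesis (2) of Lemma \ref{lem.average} holds with $\delta=2^{1-J(m)}$.

Call a tuple $(R_\alpha:\alpha\in P)$ of subsets of $\om$ \emph{good for} $(t,m)$ if $(m,e)$ is legal for every finite $e\sse\bigcap_{\alpha\in P}R_\alpha\setminus a(m)$. Apply Lemma \ref{lem.average} with the tests on $F$ and with $\dot\Gamma$ trivial. The conditions it gives secure $m$, since the promises at coordinates in $P$ are trivial. Legality passes to subsets of $e$, so we may let $J'\to\infty$. Thus a tuple of independent random sets of density $1/4$ is good with probability at least
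\[
1-|P|\,\eta^{-|F|}\,2^{1-J(m)}.
\]
Choose $B_0\in\cU_0$ on which $m\mapsto J(m)$ is injective. By the Borel--Cantelli lemma, for each $t$, almost every tuple is good for $(t,m)$ for all but finitely many $m\in B_0$.

By Theorem \ref{thm.Myc}, there is a nonempty perfect $\Pi\sse4^\om$ such that this holds for every $t$ and every tuple $(w_\alpha^{-1}(v):\alpha\in P_t)$ with $v<4$ and distinct $w_\alpha\in\Pi$. Take $\Pi_0$ and $v$ as in $(\dagger)$. Then $E=\bigcap_{w\in\Pi_0}w^{-1}(v)$ is as required.
\end{proof}

Let $B\in\cU_0$ be a pseudo-intersection of the sets $B_t$. Say that a play is \emph{bounded by} $n$ if all its $m_k$ are at most $n$ and all its $e_k$ are subsets of $n$. There are finitely many such plays. Let $c(m)$ be the largest $n\le a(m)$ such that $B\setminus m\sse B_t$ for all plays $t$ bounded by $n$. In case (2), require also that $n$ be the left endpoint of some $I_J$. Such an $n$ exists for all large $m$. For the other $m$, put $c(m)=0$ and remove $m$ from $B$. Then $c$ is nondecreasing and unbounded.

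By Fact \ref{fact.Ramsey}(2) and Lemma \ref{lem.a}, shrink $B$ to a set $\{m_0<m_1<\cdots\}\in\cU_0$ such that $m_j<c(m_{j+1})$ and $\bigcup_j[c(m_j),a(m_j))\notin\cV_0$. The intervals $K_j=[a(m_j),c(m_{j+1}))$ then have union in $\cV_0$. Shrink $E$ to a subset of this union. In case (1), use rapidity to arrange also that $|E\cap K_j|\le j+1$.

Put $e_j=E\cap K_j$. If the pairs $(m_k,e_k)$ for $k<j$ form a play, then this play is bounded by $c(m_j)$. So $(m_j,e_j)$ is legal at it, by Claim \ref{claim.E}. We thus obtain a branch through the tree. Let $q$ be the fusion of its stages, given by Lemma \ref{lem.fusion}. For each $j$, $q$ forces that some $\alpha\in\dot A$ satisfies \eqref{eq.kill} for $e_j$. In case (1) this gives $\dot Y\cap E=\emptyset$. In case (2), each $I_J$ meets at most one $K_j$, so $|\dot Y\cap E\cap I_J|\le4^J$.
\end{proof}

\section{The Tukey ordering below the top in terms of Fubini products}\label{sec.main}

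Two elementary facts connect Theorem \ref{thm.thin} with the Main Theorem.

\begin{fact}\label{fact.rapid}
Suppose the increasing function $f$ witnesses that $\cV$ is not rapid. If $I$ is a scale with $\max I_J\ge f(4^{J+2})$ for all $J$, then no $E\in\cV$ has $|E\cap I_J|\le4^J$ for all $J$.
\end{fact}

\begin{proof}
For such an $E$ and $4^{J+1}\le n<4^{J+2}$, we would have $|E\cap f(n)|\le\sum_{J'\le J}4^{J'}\le n$. Then $E\setminus f(3)$ would contradict the choice of $f$.
\end{proof}

\begin{fact}\label{fact.product}
Let $\cU$ be Ramsey. An ultrafilter $\cV$ in the closure of a countable set of copies of $\cU$ is isomorphic to $\cU$ or to some $\cW\cdot\cU$.
\end{fact}

\begin{proof}
We may assume that the copies $\cU^{(k)}$, $k<\om$, are distinct and different from $\cV$. Each is a p-point, so it contains a set which belongs to none of the others. Hence there are pairwise disjoint sets $A_k\in\cU^{(k)}$. Their union is in $\cV$. Let $\cW$ be the image of $\cV$ under the map sending $A_k$ to $k$. If $X\in\cV$, then $X\cap\bigcup\{A_k:X\notin\cU^{(k)}\}$ belongs to no $\cU^{(k)}$, and so it is not in $\cV$. Thus $\{k:X\in\cU^{(k)}\}\in\cW$. So $\cV$ is the $\cW$-limit of the $\cU^{(k)}$, and isomorphisms between the $\cU^{(k)}\re A_k$ and $\cU$ combine to an isomorphism of $\cV$ with $\cW\cdot\cU$.
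\end{proof}

\begin{proof}[Proof of the Main Theorem]
By CH there is a Ramsey ultrafilter $\cU_0$, and there are $\aleph_1$ types. Let $\bP_{\om_2}$ be the iteration along $\cU_0$ in which each type occurs $\aleph_2$ times. By Theorem \ref{thm.iteration} and Lemma \ref{lem.cc}, it is proper, $\om^\om$-bounding and $\aleph_2$-c.c. Each coordinate of type $\mathrm{sp}$ adds a new real, so $\mathfrak c=\aleph_2$ in the extension $V[G]$. There $\cU=\cU_{\om_2}$ is Ramsey.

Let $\cV\in V[G]$ be an ultrafilter which is not top. Suppose for a contradiction that $\cV$ is not in the closure of a countable set of copies of $\cU$. By Lemma \ref{lem.cc} and the usual closure argument, there is $\alpha<\om_2$ of cofinality $\om_1$ such that $\cV_0=\cV\cap V[G_\alpha]$ belongs to $V[G_\alpha]$, and in that model:
\begin{itemize}
\item $\cV_0$ satisfies $(\dagger)$;
\item $\cV_0$ is not in the closure of a countable set of copies of $\cU_\alpha$;
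\item $\cV_0$ is rapid, provided that $\cV$ is rapid in $V[G]$.
\end{itemize}
Indeed, each of these properties of $\cV$ says that for every real there is a witnessing real, and we take $\alpha$ closed under witnesses.

By Lemma \ref{lem.factor}, Theorem \ref{thm.thin} applies over $V[G_\alpha]$ to the coordinates $\gamma\ge\alpha$. For each type there is $i<2$ such that $x_\gamma^{-1}(i)\in\cV$ for $\aleph_2$ coordinates $\gamma\ge\alpha$ of that type. By Fact \ref{fact.top}, there is an infinite set $A$ of these with
\[
Y=\bigcap_{\gamma\in A}x_\gamma^{-1}(i)\in\cV .
\]

First let the type be a scale $I\in V$. By Theorem \ref{thm.thin}(2) and genericity, $\cV$ contains a set $Y\cap E$ which meets each $I_J$ in at most $4^J$ points. This holds for all scales in $V$, and every function in $V[G]$ is dominated by one in $V$. By Fact \ref{fact.rapid}, $\cV$ is rapid. Hence so is $\cV_0$.

Now let the type be $\mathrm{sp}$. By Theorem \ref{thm.thin}(1) and genericity, $Y$ is disjoint from some $E\in\cV_0\sse\cV$. This is a contradiction. So $\cV$ is in the closure of a countable set of copies of $\cU$, and Fact \ref{fact.product} completes the proof.
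\end{proof}

\begin{cor}\label{cor.two}
The following hold in the model of the Main Theorem.
\begin{enumerate}
\item Up to isomorphism, $\cU$ is the only p-point, the only weak p-point which is not top, and the only q-point which is not top.
\item The weak p-points have exactly two Tukey types: that of $\cU$, and the top.
\item If $\cV$ is not top, then either $\cV\cong\cU^n$ for some $n\ge1$, or for every $n\ge1$ there is $\cW_n$ with $\cV\cong\cW_n\cdot\cU^n$.
\end{enumerate}
\end{cor}

\begin{proof}
A product $\cW\cdot\cU$ is a limit of the copies of $\cU$ on its columns, so it is not a weak p-point. It is not a q-point either: the second projection is finite-to-one above the diagonal, and is injective on no member of $\cW\cdot\cU$. Since p-points are weak p-points and are not top, (1) follows. The weak p-point of Theorem \ref{thm.Kunen} is not a copy of $\cU$, so it is top. This gives (2). For (3), if $\cV\cong\cW\cdot\cU^n$, then $\cW$ is a Rudin--Keisler image of $\cV$ and so is not top. Apply the Main Theorem to $\cW$, and use induction.
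\end{proof}

\begin{rem}\label{rem.open}
The finite powers of $\cU$ are Tukey equivalent to $\cU$ \cite{DT1}. So any third Tukey type in this model would consist of ultrafilters having the form $\cW_n\cdot\cU^n$ for every $n$. The argument above does not determine the types of such ultrafilters. We leave open whether it is consistent that there are exactly two Tukey types of ultrafilters on $\om$.
\end{rem}

\end{document}
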